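\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sm}{\setminus}
\newcommand{\claim}[1]{\begin{minipage}[c]{0.8\textwidth}\em #1\end{minipage}}

\title{Packing $A$-Paths of Length Zero Modulo Four Without Walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bruhn and Ulmer that the Erd\H{o}s-P\'osa
property holds for $A$-paths of length divisible by~$4$. The proof needs no
structure theory of graph minors, and it yields a hitting set of size $O(k^4)$.
\end{abstract}

\section{Introduction}

Given a set $A$ of vertices in a graph, an \emph{$A$-path} is a non-trivial path that
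meets $A$ precisely in its two endvertices. By a theorem of Gallai~\cite{Gal61}, if
there are no $k$ disjoint $A$-paths then $2k-2$ vertices suffice to meet them all.
A type of subgraph for which such a statement holds, with any function of $k$ in
place of $2k-2$, is said to have the \emph{Erd\H{o}s-P\'osa property}, after the
corresponding theorem for cycles~\cite{EP65}.

Does the property survive a constraint on the length modulo $m$? It does if the
residue~$0$ is forbidden, as Wollan~\cite{Wol10} showed. If the residue~$0$ is
prescribed, the answer depends on $m$: Bruhn, Heinlein and Joos~\cite{BHJ18} proved
that it is positive for $m=2$ and negative for all composite $m>4$. Bruhn and
Ulmer~\cite{BU22} then established the property for $m=4$. We reprove their theorem,
with a polynomial bound.

\begin{theorem}\label{main}
Let $G$ be a graph, let $A\subseteq V(G)$, and let $k$ be a positive integer. Then $G$
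contains $k$ disjoint $A$-paths of length $0$ modulo $4$, or a set of at most
$3\cdot 10^7k^4$ vertices that meets all such paths.
\end{theorem}

The proof in~\cite{BU22} passes from a tangle to a wall by the grid
theorem~\cite{RST94}, and then applies the structure theorem of Huynh, Joos and
Wollan~\cite{HJW19}. Four outcomes have to be treated: an odd clique minor, a wall
with odd bricks, a bipartite wall with an odd linkage, and a bipartite block. The last
one is reduced to Wollan's theorem.

We quote only the theorems of Menger and of Wollan. The latter applies to the
$A$-paths of length $\not\equiv 2$ modulo~$4$, so the problem is to deal with the odd
$A$-paths. Our main point is that a few disjoint odd $A$-paths already produce an
$A$-path of length $0$ modulo~$4$, unless they are strung along a chain that single
vertices can cut (Section~\ref{oddsec}). In a minimal counterexample this allows us to
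cut away the odd $A$-paths until only $O(k)$ disjoint ones remain
(Section~\ref{proofsec}).

\medskip

The theorem of Bruhn and Ulmer has since been generalised. Thomas and
Yoo~\cite{TY20} and Ulmer~\cite{Ulm20} determined for which abelian groups the
$A$-paths of a given weight have the Erd\H{o}s-P\'osa property, and Kwon and
Yoo~\cite{KY24} treated arbitrary sets of weights in finite abelian groups. Thomas and
Yoo quote the case of $\mathbb Z_4$ from~\cite{BU22}, while the other two articles
prove it anew by means of walls. Ulmer comes closest to us in his tools: he replaces
the structure theorem by an application of Wollan's theorem to the branch vertices of
a wall. He still needs the grid theorem, and linkages attached to walls.

Three ideas are taken from~\cite{BU22}. Lemma~\ref{claw} is a version of the windmill
lemma there, with odd $A$-paths in the role of odd cycles; Lemma~\ref{live} is a
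version of the construction of the tangle; and the labelling in our last step is the
one used there in the bipartite case. We prove everything that we need about them.

\section{Boundaries and labellings}

Graphs are finite, and our notation follows Diestel~\cite{Die17}. Let $G$ be a graph
and $A\subseteq V(G)$. A \emph{zero path} is an $A$-path of length $0$ modulo~$4$, and
an \emph{odd path} is an $A$-path of odd length. We write $\nu(G)$ for the largest
number of disjoint zero paths, and $\tau(G)$ for the smallest size of a \emph{hitting
set}, a vertex set that meets all zero paths. In a subgraph $G'$ these notions refer
to $A\cap V(G')$.

No zero path uses an edge between two vertices of $A$, so we assume throughout that
there are no such edges. Put $H=G-A$. The interior of every $A$-path is then a
non-empty connected vertex set of $H$.

For $D\subseteq V(H)$, let $N(D)$ be the set of vertices of $H-D$ with a neighbour in
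$D$, and let $d(D)=|N(D)|$. Note that $N(D)$ contains no vertex of $A$. As the function
$D\mapsto|D\cup N(D)|$ is submodular, so is $d$:
\begin{equation}\label{submod}
d(D\cap D')+d(D\cup D')\leq d(D)+d(D').
\end{equation}

Wollan's theorem will be used once, at the very end of the proof.

\begin{theorem}[Wollan~{\cite[Theorem~1.1]{Wol10}}]\label{wollan}
Let $G$ be a graph, $A\subseteq V(G)$, $\Gamma$ an abelian group and
$\gamma\colon E(G)\to\Gamma$. For every positive integer $n$ there are $n$ disjoint
$A$-paths $P$ with $\sum_{e\in E(P)}\gamma(e)\neq0$, or there is a set of at most
$50n^4$ vertices that meets all such paths.
\end{theorem}

\section{From odd paths to zero paths}\label{oddsec}

Among three even numbers two are congruent modulo~$4$, and their sum is divisible
by~$4$. Hence:
\begin{equation}\label{three}
\claim{if three $x$--$A$~paths of even length meet pairwise only in $x\in V(H)$, then
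two of them form a zero path.}
\end{equation}

A \emph{cell} is a connected set $B\subseteq V(H)$ together with an odd path $R_B$
whose interior lies in $B$. We write $\overline B=B\cup V(R_B)$, and we call two cells
$B,B'$ \emph{disjoint} if $\overline B\cap\overline{B'}=\emptyset$. From any vertex of
$B$ we can go within $B$ until we first meet $R_B$, and then follow $R_B$ in either
direction. Since $R_B$ is odd, this shows:
\begin{equation}\label{flex}
\claim{for every $v\in B$ there are $v$--$A$~paths of both parities in
$G[\overline B]$.}
\end{equation}

\begin{lemma}\label{claw}
Let $B_1,B_2,B_3$ be disjoint cells, and let $U\subseteq V(H)$ be a connected set that
is disjoint from them and has a neighbour in each. Then
$G[U\cup\overline{B_1}\cup\overline{B_2}\cup\overline{B_3}]$ contains a zero path.
\end{lemma}
\begin{proof}
Add to a spanning tree of $H[U]$ one edge to each $B_i$. The resulting tree contains a
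vertex $x\in U$ and paths from $x$ to $B_1,B_2,B_3$ that meet pairwise only in~$x$.
Extend them to even $x$--$A$~paths by~\eqref{flex}, and apply~\eqref{three}.
\end{proof}

\begin{lemma}\label{thick}
Let $B,B_1,B_2$ be disjoint cells. If $H[B]$ contains two disjoint paths $L,L'$ from
$N(B_1)$ to $N(B_2)$, then $G[\overline B\cup\overline{B_1}\cup\overline{B_2}]$
contains a zero path.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vx/.style={thick,circle,inner sep=0,minimum size=2mm,fill=white,draw}]
\draw[very thick] (0,0) -- (1,0.7) -- (6,0.7) -- (7,0) -- (6,-0.7) -- (1,-0.7) -- cycle;
\draw[very thick] (3.8,0.7) -- node[right]{$M$} (3.8,-0.7);
\draw[line width=3pt,black!45] (2,1.6) -- (2,0.7) -- (3.8,0.7);
\node[vx,label=left:$w_1$] at (0,0){};
\node[vx,label=right:$w_2$] at (7,0){};
\node[vx] at (1,0.7){}; \node[vx] at (6,0.7){};
\node[vx] at (1,-0.7){}; \node[vx] at (6,-0.7){};
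\node[vx,label=above:$x$] at (3.8,0.7){};
\node[vx,label=below:$y$] at (3.8,-0.7){};
\node[vx,label=below:$u$] at (2,0.7){};
\node[vx,label=left:$a$] at (2,1.6){};
\node at (5,1){$L$};
\node at (5,-1){$L'$};
\end{tikzpicture}
\caption{The graph $\Theta$, and a leg in grey}\label{thetafig}
\end{figure}

\begin{proof}
Let $M$ be an $L$--$L'$~path in $H[B]$, from $x\in V(L)$ to $y\in V(L')$, and let $T$
be the tree $L\cup M\cup L'$. Obtain $\Theta$ from $T$ by adding, for $i=1,2$, a vertex
$w_i$ that stands for $B_i$ and is adjacent to the corresponding endvertices of $L$
and~$L'$. Then $\Theta$ is $2$-connected; see Figure~\ref{thetafig}.

Let $a,b$ be the endvertices of $R=R_B$. A \emph{leg} is an $\{a,b\}$--$x$~path in
$G[\overline B]$ that follows $T$ from its first vertex $u$ in $T$ onwards. For every
leg, $\Theta$ contains paths from $x$ to $w_1$ and to $w_2$ that meet each other and
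the leg only in~$x$. Indeed, if $u\notin V(L-x)$, we follow $L$ in both directions.
Otherwise $u$ lies between $x$ and, say, $w_1$, and we take $xMyL'w_1$ and $xLw_2$.
By~\eqref{flex} and~\eqref{three}, an even leg therefore yields a zero path. So we may
assume that all legs are odd.

Then $R$ meets $T$, since otherwise an $R$--$T$~path in $H[B]$ would give legs of both
parities. Let $u$ and $v$ be the first and the last vertex of $R$ in $T$, as seen
from~$a$. The legs $aRuTx$ and $bRvTx$ are odd, so the walk $aRuTvRb$ is even. As $R$
is odd, $uRv$ and $uTv$ differ in parity. Thus $uRv$ contains a $T$-path $S$ that
differs in parity from the path in $T$ between its endvertices, which means that
$T\cup S$ contains an odd cycle~$C$.

Since $\Theta\cup S$ is $2$-connected, it contains two disjoint
$\{w_1,w_2\}$--$C$~paths. We complete these to an $A$-path by choosing one of the two
arcs of $C$ between them, and by choosing continuations in $\overline{B_1}$ and in
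$\overline{B_2}$ according to~\eqref{flex}. Each of these three independent choices
offers two lengths of different parity, that is, two consecutive residues modulo~$4$.
The total length thus takes four consecutive residues, and one of them is~$0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofsec}

Put $c=3\cdot10^7$. It suffices to show that $\tau(G)\leq c\,\nu(G)^4$ always holds.
Suppose not, and fix a counterexample $G,A$ for which $k=\nu(G)$ is smallest. Clearly
$k\geq1$. Set
\[
s=25k\quad\text{and}\quad t=s+s^2\leq 650k^2.
\]
Call a set $D\subseteq V(H)$ \emph{live} if it contains the interior of a zero path.

\begin{lemma}\label{live}\leavevmode
\begin{enumerate}[\rm (i)]
\item If $D$ is live and $d(D)\leq2t$, then every zero path that avoids $N(D)$ has its
interior in $D$.
\item If $D_1,\ldots,D_n$ are live and $\sum_i d(D_i)\leq 2t$, then $\bigcap_iD_i$ is
live.
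\end{enumerate}
\end{lemma}
\begin{proof}
If (i) fails, some zero path $Q$ avoids $D\cup N(D)$. Let $\cP$ be a largest set of
disjoint zero paths in $G[A\cup D]$; it is not empty. Let $X$ consist of $N(D)$ and the
endvertices of the paths in $\cP\cup\{Q\}$, so that $|X|\leq2t+2k+2\leq1304k^2$. Every
zero path that avoids $X$ lies in
\[
G_1=G[A\cup D]-X\quad\text{or in}\quad G_2=G-D-X.
\]
Put $k_i=\nu(G_i)$. As $G_1$ is disjoint from $Q$, we have $k_1\leq\min(|\cP|,k-1)$.
As $G_2$ is disjoint from the paths in $\cP$, we have $k_2\leq k-|\cP|$. Thus
$k_1,k_2\leq k-1$ and $k_1+k_2\leq k$. The minimality of $k$ now gives the
contradiction
\[
\tau(G)\leq ck_1^4+ck_2^4+|X|\leq ck(k-1)^3+1304k^2\leq ck^4.
\]

For (ii), note that $\bigcup_iN(D_i)$ is too small to be a hitting set. By~(i), a zero
path that avoids it has its interior in every $D_i$.
\end{proof}

Next we show that any packing of odd paths can be cut away, up to a few exceptions.

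\begin{lemma}\label{cutaway}
For every set $\cR$ of disjoint odd paths there is a live set $D$ with $d(D)\leq s$
that meets at most $s$ paths of $\cR$.
\end{lemma}
\begin{proof}
Let $\cP$ be a largest set of disjoint zero paths that together meet at most $4|\cP|$
paths of $\cR$; possibly $\cP=\emptyset$. Let $F$ be the set of interior vertices of
the paths in $\cP$, and let $\cR'$ consist of the paths of $\cR$ that meet no path
of~$\cP$. Then $|\cR\sm\cR'|\leq4k$.

The interiors of the paths in $\cR'$ are disjoint cells. As long as some vertex of
$H-F$ lies in none of these cells but has a neighbour in one, add it to that cell.
From now on, `cell' refers to the resulting cells. Every vertex of $H$ with a
neighbour in a cell lies in a cell or in $F$. Let $K$ be the graph whose vertices are
the cells, two of them being adjacent if $H$ has an edge between them.

No union of at most four sets $\overline B$ contains a zero path, as that path could
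be added to $\cP$. By Lemma~\ref{claw}, $K$ therefore has maximum degree at most~$2$.
By Lemma~\ref{thick} and Menger's theorem, we can pick a vertex $x_B$ in every cell
$B$ such that:
\begin{equation}\label{thin}
\claim{if $B$ has two neighbours $B_1,B_2$ in $K$, then $x_B$ lies on every path in
$H[B]$ from $N(B_1)$ to $N(B_2)$.}
\end{equation}

We single out two kinds of cells. First, take a maximal matching between cells and
vertices of $F$, where a cell may be matched to any vertex with a neighbour in it. If
$P\in\cP$ contains $m_P$ matched vertices, then its interior has
$\lfloor m_P/3\rfloor$ disjoint subpaths with three matched vertices each. Applying
Lemma~\ref{claw} to each such subpath and its three matched cells, we find
$\sum_P\lfloor m_P/3\rfloor$ disjoint zero paths. Hence the matching has size at most
$3k+2|\cP|\leq5k$.

Second, let $\cD$ be the family of connected live sets $D$ with $d(D)\leq s$ that lie
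in the union of the cells. We claim:
\begin{equation}\label{pierce}
\claim{there is a set of at most two cells whose union meets every $D\in\cD$.}
\end{equation}
Indeed, the cells that meet $D$ induce a connected subgraph $K_D$ of $K$, and any two
of these subgraphs intersect by Lemma~\ref{live}\,(ii). So they all lie in one
component of $K$, which is a path or a cycle. Pick any cell of this component. The
$K_D$ that avoid it are pairwise intersecting subpaths of a path, and hence have a
cell in common. This proves~\eqref{pierce}.

Call a cell \emph{special} if it is matched or one of the cells in~\eqref{pierce}. Any
other cell is a \emph{border} cell if it is adjacent in $K$ to a special one, and
\emph{remote} if not. There are at most $5k+2\leq7k$ special cells, and so at most
$14k$ border cells. Let $Y$ consist of the matched vertices of $F$ and the vertices
$x_B$ of the border cells~$B$. As $|Y|\leq19k<\tau(G)$, some component of $H-Y$ has a
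live vertex set~$D$, and $d(D)\leq|Y|\leq s$. If $D$ meets no remote cell, then it
meets at most $4k+7k+14k=s$ paths of $\cR$, and we are done.

Suppose that $D$ meets a remote cell. If $D$ avoids $F$ then $D\in\cD$, so in any case
$D$ also meets $F$ or a special cell. Let $Q$ be a shortest path in $H[D]$ that starts
in a remote cell, $B_1$ say, and ends in $F$ or in a special cell. By maximality of
the matching, all neighbours in $F$ of non-special cells belong to~$Y$. Thus $Q$ can
leave a non-special cell only for an adjacent cell. As $Q$ is shortest, its second
vertex then lies in a border cell $B$, whose neighbours in $K$ are $B_1$ and a special
cell~$B_2$. Since $Q$ does not return to $B_1$, it runs through $B$ into~$B_2$.
By~\eqref{thin} it contains $x_B\in Y$, a contradiction.
\end{proof}

Lemma~\ref{cutaway} deals with one packing at a time. A standard uncrossing argument
turns it into a statement about all odd paths.

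\begin{lemma}\label{fewodd}
There are a live set $D$ with $d(D)\leq t$ and a set $A'\subseteq A$ with
$|A'|\leq2t$ such that $G[A\cup D]-A'$ does not contain $s+1$ disjoint odd paths.
\end{lemma}
\begin{proof}
Call an odd path $R$ \emph{light} if some live set $D_R$ with $d(D_R)\leq s$ avoids
it. By Lemma~\ref{cutaway}, among any $s+1$ disjoint odd paths one is light. So it is
enough to ensure that $G[A\cup D]-A'$ contains no light path.

Let $\cR$ be a maximal set of disjoint light paths such that
\begin{equation}\label{expensive}
\claim{every live set $D$ that avoids all paths of $\cR$ satisfies $d(D)\geq|\cR|$.}
\end{equation}
(The empty set has this property.) Apply Lemma~\ref{cutaway} to $\cR$, and intersect
the resulting set with the sets $D_R$ of the at most $s$ paths $R\in\cR$ that it
meets. The intersection $D_0$ avoids all paths of $\cR$, satisfies
$d(D_0)\leq s+s^2=t$ by~\eqref{submod}, and is live by Lemma~\ref{live}\,(ii).

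Among the live sets that avoid all paths of $\cR$, choose $D$ with $d(D)$ minimum and,
subject to that, with $|D|$ minimum. Then $|\cR|\leq d(D)\leq t$. Let $A'$ be the set
of endvertices of the paths in $\cR$, so that $|A'|\leq2t$.

Suppose that $G[A\cup D]-A'$ contains a light path $R$. It is disjoint from the paths
in $\cR$. By maximality of $\cR$, some live set $D'$ with $d(D')\leq|\cR|\leq t$ avoids
all paths of $\cR\cup\{R\}$. Applying~\eqref{expensive} to $D\cup D'$ gives
$d(D\cup D')\geq d(D')$, and so $d(D\cap D')\leq d(D)$ by~\eqref{submod}. But
$D\cap D'$ is live by Lemma~\ref{live}\,(ii), and it is smaller than $D$ because it
misses the interior of $R$. This contradicts the choice of~$D$.
\end{proof}

To finish, take $D$ and $A'$ from Lemma~\ref{fewodd}, and let $G'=G[A\cup D]-A'$. Label
the edges of $G'$ in $\mathbb Z_4$, with $0$ if they have an endvertex in $A$ and with
$1$ otherwise. The labels on an $A$-path of length $\ell$ sum to $\ell-2$, so the
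$A$-paths with non-zero sum are exactly the zero paths and the odd paths. Any set of
disjoint such paths in $G'$ has at most $k+s<27k$ members. By Theorem~\ref{wollan}, a
set $X$ of at most $50(27k)^4$ vertices meets all of them.

By Lemma~\ref{live}\,(i), every zero path of $G$ that avoids $N(D)\cup A'$ lies in
$G'$. Thus $N(D)\cup A'\cup X$ is a hitting set of $G$, and
\[
\tau(G)\leq 3t+50(27k)^4\leq1950k^2+26\,572\,050\,k^4\leq ck^4.
\]
This contradiction proves Theorem~\ref{main}.\qed

\section{Conclusion}

Bruhn and Ulmer~\cite{BU22} observed that the residue~$2$ reduces to the residue~$0$.
Their reduction preserves our bound.

\begin{proposition}
Theorem~\ref{main} also holds for $A$-paths of length $2$ modulo~$4$.
\end{proposition}
\begin{proof}
Delete the edges inside $A$, and subdivide each remaining edge at $A$ once. This adds
$2$ to the length of every $A$-path and does not affect disjointness. Apply
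Theorem~\ref{main}, and if it returns a hitting set, replace each subdividing vertex
in it by its neighbour in $A$.
\end{proof}

For the residues $1$ and $3$ the Erd\H{o}s-P\'osa property fails~\cite{BU22}.

The exponent in Theorem~\ref{main} is inherited from Theorem~\ref{wollan}, and we have
not tried to optimise the constant. For even $A$-paths a hitting set of linear size
exists~\cite{BHJ18}, which suggests:

\begin{problem}
Does Theorem~\ref{main} hold with a hitting set of size $O(k)$?
\end{problem}

\end{document}
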